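\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\init}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}

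\begin{document}
\title{The inverse problem for initial complexes of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1995 Kalkbrener and Sturmfels proved that the initial complex of a prime ideal is pure and strongly connected, and asked whether every such complex occurs. We show that the answer is yes, over any field. For homogeneous prime ideals the answer is no: we find a new obstruction, and prove that it is the only one.
\end{abstract}

\section{Introduction}

What can be said about a simplicial complex, if we only know that its Stanley--Reisner ideal is the radical of an initial ideal of a prime? Kalkbrener and Sturmfels \cite{KS} proved that it is pure and strongly connected, and asked whether these conditions are sufficient. This inverse Gr\"obner basis problem was solved for skeleta of simplices by Dalbec, and for Cohen--Macaulay complexes of codimension two by Taylor \cite{Ta}.

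In this note we solve it in general: over any field, every pure strongly connected complex is the initial complex of a prime ideal (Theorem \ref{t:KSconverse}). Over an infinite field, and with enough variables, one can even prescribe the quotient ring to be any affine domain of the right dimension $d\geq 2$ (Theorem \ref{t:any}). Homogeneous primes behave differently. There is a strongly connected complex on 9 vertices which is not an initial complex of any of them (Example \ref{ex:nine}), and we characterize combinatorially the complexes that do occur, for each weight vector (Theorem \ref{t:main}) and for each ordering of the variables (Corollary \ref{c:order}).

The approach comes from Varbaro's paper \cite{Va2}. There, an initial ideal of a prime is regarded as a hyperplane section of a graded domain, and a section with unexpected topology is produced from a nodal cubic degenerating to a triangle. We work with the same graded domain. Its finite subrings allow us to repeat for any complex what the node does for the triangle, and its normalization yields the obstruction.

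\section{The initial complex of a prime ideal}

Let $\kk$ be a field and $S=\kk[X_1,\ldots,X_n]$. Homogeneous ideals of $S$ are meant with respect to the standard grading. A simplicial complex $\D$ on $[n]$ will always have at least one vertex, but not all elements of $[n]$ need be vertices. We write $I_\D$ for its Stanley--Reisner ideal and $\kk[\D]=S/I_\D$. The \emph{initial complex} of an ideal $I$ with respect to a monomial order $<$ is the complex $\D$ such that $\sqrt{\init_<(I)}=I_\D$.

Suppose that $\D$ is pure, with facets of cardinality $d$. Then:
\begin{enumerate}
\item A \emph{ridge} is a face of cardinality $d-1$, and two facets are \emph{adjacent} if their intersection is a ridge.
\item $\D$ is \emph{strongly connected} if the adjacency graph of its facets is connected.
\item A \emph{component around} a face $\sigma$ is a connected component of the adjacency graph of the facets containing $\sigma$. There is only one if and only if the link of $\sigma$ is strongly connected.
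\end{enumerate}

It is convenient to work with weights. For $w\in\Z^n$, let $\init_w(I)$ be the ideal generated by the parts of highest weight of the elements of $I$. Let $x=(x_1,\ldots,x_n)$ be elements of a $\kk$-algebra $B$ which is a domain, and let $\pp\subseteq S$ be the prime ideal of their relations. As in \cite[Proposition 3.1]{Va2}, we consider the quotient of $S[Z]$ by the $w$-homogenization of $\pp$. This is the graded domain
\[R(x)=\kk[Z,\,x_1Z^{w_1},\ldots,x_nZ^{w_n}]\subseteq B[Z,Z^{-1}],\qquad \deg Z=1,\]
and $X_i\mapsto x_iZ^{w_i}$ induces an isomorphism $S/\init_w(\pp)\cong R(x)/ZR(x)$. We say that $x$, or $\pp$, \emph{realizes} $(\D,w)$ if
\[\sqrt{\init_w(\pp)}=I_\D,\qquad\text{that is,}\qquad R(x)/\sqrt{ZR(x)}=\kk[\D].\]
In this case $\D$ is pure with facets of cardinality $\dim S/\pp$, by Krull's principal ideal theorem.

\begin{remark}\label{r:orders}
Given $\pp$ and a monomial order $<$, there is $w\in\Z_{>0}^n$ such that $\init_<(\pp)=\init_w(\pp)$ and $w_i<w_j$ whenever $X_i<X_j$; see \cite[Proposition 1.11]{St} and its proof. Conversely, let $\pp$ realize $(\D,w)$ with $w\in\Z^n_{>0}$, and let $<$ refine $w$. Then $\init_<(\pp)=\init_<(\init_w(\pp))$ by \cite[Proposition 1.8]{St}. This ideal lies between $I_\D$ and a power of $I_\D$, so $\D$ is the initial complex of $\pp$. Finally, if $\pp$ is homogeneous, adding the same integer to all the $w_i$ does not change $\init_w(\pp)$.
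\end{remark}

\begin{remark}\label{r:integral}
If $R\subseteq R'$ is an integral extension and $Z\in R$, lying over gives
\[\sqrt{ZR}=\sqrt{ZR'}\cap R.\]
For instance, let $\overline\pp\subseteq\overline\kk[X_1,\ldots,X_n]$ realize $(\D,w)$ over the algebraic closure of $\kk$. The ring $R(x)$ formed over $\overline\kk$ is integral over the one formed over $\kk$, so $\overline\pp\cap S$ realizes $(\D,w)$ over $\kk$.
\end{remark}

Our starting point is the following result, together with the question it raised.

\begin{theorem}[Kalkbrener, Sturmfels, 1995, Theorem 1 in \cite{KS}]\label{t:KS}
Every initial complex of a prime ideal of $S$ is pure and strongly connected.
\end{theorem}

\begin{question}[Kalkbrener, Sturmfels]\label{q:main}
Is every pure strongly connected complex an initial complex of a prime ideal?
\end{question}

Regular triangulations of polyhedral cones are initial complexes of toric ideals \cite[Theorem 8.3]{St}. The results we know that address Question \ref{q:main} directly are these:

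\begin{theorem}[Dalbec, 1998, see the introduction of \cite{Ta}]
The ideal generated by all square-free monomials of a given degree is the radical of an initial ideal of a prime.
\end{theorem}

\begin{theorem}[Taylor, 2002, \cite{Ta}]
If $I$ is a monomial ideal of height $2$ and $S/I$ is Cohen--Macaulay, then $\sqrt I$ is the radical of an initial ideal of a prime.
\end{theorem}

Theorem \ref{t:KS} can be deduced by applying the next result to $R(x)$; see Taylor's appendix to \cite{Hu}, and \cite{Va1}.

\begin{theorem}[Grothendieck, Expos\'e XIII, Th\'eor\`eme 2.1 in \cite{SGA2}]\label{t:Gro}
Let $A$ be a complete Noetherian local domain of dimension $e+1$, and $z\neq0$ an element of its maximal ideal. Any two minimal primes of $zA$ are joined by a sequence $\qq_0,\ldots,\qq_r$ of minimal primes of $zA$ with $\dim A/(\qq_{j-1}+\qq_j)\geq e-1$ for all $j$.
\end{theorem}

For homogeneous primes this theorem gives more, because we are free to shift the weights so that they have both signs. Let $\D$ be pure and $w\in\Z^n$. For a facet $F$, let
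\[\mu(F)=\{i\in F: w_i\leq w_j\text{ for all }j\in F\}\]
be the set of its lightest vertices. A \emph{$w$-basin} of $\D$ is a component $\C$ around a face $\sigma$ such that $\mu(F)=\sigma$ for all $F\in\C$. One may think of a basin as a local minimum of $w$. We write $F\to F'$ if $F$ and $F'$ are adjacent and $\mu(F')\subseteq F$. The last condition means that the vertex in $F'\setminus F$ is strictly heavier than some vertex of $F\cap F'$.

\begin{lemma}\label{l:arrows}
Every facet can be reached, by following arrows, from a facet belonging to a $w$-basin. Any two facets of the same $w$-basin can be reached from each other.
\end{lemma}

\begin{proof}
Adjacent facets of a basin are joined by arrows in both directions, which gives the second claim. Let $F$ belong to no basin, and put $\sigma=\mu(F)$. The component around $\sigma$ containing $F$ has a facet $F'$ with $\mu(F')\neq\sigma$. Choose $F'$ and a path $F'=H_0,\ldots,H_r=F$ in this component with $r$ minimal. For $j\geq1$ we have $\mu(H_j)=\sigma\subseteq H_{j-1}$, so $H_{j-1}\to H_j$. Since $F'\supseteq\sigma$, either the least weight on $F'$ is smaller than that on $F$, or they are equal and $\mu(F')\supsetneq\mu(F)$. Hence, repeating the argument with $F'$, we get to a basin in finitely many steps.
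\end{proof}

\begin{lemma}\label{l:graded}
Let $T$ be a Noetherian $\Z$-graded domain and $\mm$ a maximal ideal which is graded. Assume that $\mm$ is a minimal prime of an ideal $J$ generated by elements of positive degree. Then every nonzero graded element of $\mm$ has positive degree.
\end{lemma}

\begin{proof}
Choose $r$ with $\mm^rT_\mm\subseteq JT_\mm$, and set $I=J+\mm^r$. We have $I^k=J^k+I^{k+1}$ for all $k$, because both sides contain a power of $\mm$ and they agree in $T_\mm$. The graded ring $T/I$ has finite length, so it lives in degrees $\geq-a$ for some $a\in\N$. Therefore $I^k/I^{k+1}$ lives in degrees $\geq k-a$. If $f\in\mm$ has degree $\leq0$, then $f^{r(a+1)}$ lies in $I^{a+1}$, and so, inductively, in every power of $I$. By Krull's intersection theorem $f=0$.
\end{proof}

\begin{theorem}\label{t:obstruction}
If a homogeneous prime ideal realizes $(\D,w)$, then $\D$ has exactly one $w$-basin.
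\end{theorem}

\begin{proof}
By Lemma \ref{l:arrows} there is a basin. Let $\C$ be any basin, around the face $\sigma$. We will show that $\sigma$ is the set of the lightest vertices of $\D$ and that $\C$ consists of all the facets containing $\sigma$; this determines $\C$.

By Remark \ref{r:orders} we may assume that $w_i=0$ for $i\in\sigma$. Let $x$ be the images of the variables modulo the prime, and $\xi_i=x_iZ^{w_i}$. The $\xi_i$ with $i\in\sigma$ have degree $0$, and they are algebraically independent because $\sigma$ is a face. Let $A$ be obtained from $R(x)$ by inverting all nonzero polynomials in these elements. Then $A$ is a $\Z$-graded affine domain over $K=\kk(\xi_i:i\in\sigma)$, of dimension $e+1$, where $e=d-|\sigma|$. The minimal primes of $ZA$ are
\[\pp_F=(Z,\ \xi_i:i\notin F),\qquad F\text{ a facet containing }\sigma.\]
They lie in the maximal ideal $\nn=(Z,\ \xi_i:i\notin\sigma)$, and
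\begin{equation}\label{e:dim}
\dim A/(\pp_F+\pp_{F'})=|F\cap F'|-|\sigma|.
\end{equation}
The normalization $T$ of $A$ is finite over $A$ and $\Z$-graded \cite[Section 2.3]{HS}. Its maximal ideals over $\nn$ are the minimal primes of $\nn T$, so they are graded. By dimension, the minimal primes of $ZT$ are exactly the primes lying over some $\pp_F$.

Choose a prime $\qq$ of $T$ over $\pp_F$ for some $F\in\C$, and a maximal ideal $\mm\supseteq\qq$ over $\nn$. We claim:
\begin{quote}
$(*)$ every minimal prime of $ZT$ contained in $\mm$ lies over some $\pp_{F'}$ with $F'\in\C$.
\end{quote}
Indeed, $T_\mm$ is normal and excellent, so its completion is a domain \cite[7.8.3]{EGA}, of dimension $e+1$. Apply Theorem \ref{t:Gro} to the completion and contract to $T$. We find that every minimal prime of $ZT$ in $\mm$ is joined to $\qq$ by a sequence of such primes with $\dim T/(\qq_{j-1}+\qq_j)\geq e-1$. If $\qq_j\cap A=\pp_{F_j}$, finiteness gives $\dim A/(\pp_{F_{j-1}}+\pp_{F_j})\geq e-1$. By \eqref{e:dim}, $F_{j-1}$ and $F_j$ are equal or adjacent. This proves $(*)$.

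Let $J\subseteq\mm$ be the ideal of $T$ generated by $Z$ and by the $\xi_i$ with $w_i>0$. By $(*)$, a prime between $J$ and $\mm$ contains $\pp_{F'}$ for some $F'\in\C$. Since $w_i>0$ on $F'\setminus\sigma$, it contains $\nn$, and so it equals $\mm$. Thus Lemma \ref{l:graded} applies, and all nonzero graded elements of $\mm$ have positive degree.

If $i\notin\sigma$ is a vertex, then $0\neq\xi_i\in\mm$, so $w_i>0$. Hence $\sigma$ is the set of the lightest vertices. Next, let $\mm'$ be any maximal ideal of $T$ over $\nn$. The field $T/\mm'$ is graded, hence concentrated in degree $0$. So $\mm'$ contains all elements of positive degree, which gives $\mm'=\mm$. By going up, all minimal primes of $ZT$ lie in $\mm$, and $(*)$ shows that all facets containing $\sigma$ belong to $\C$.
\end{proof}

\begin{example}\label{ex:nine}
Let $\D$ be the complex on $\Z/9\Z$ with the 18 facets
\[\{i,i+1,i+2\},\qquad\{i,i+2,i+5\}\qquad(i\in\Z/9\Z).\]
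It is strongly connected: consecutive facets of the first kind are adjacent, and each facet of the second kind is adjacent to one of the first. The link of $0$ is the disjoint union of the path $3,7,8,1,2,5$ and the edge $\{4,6\}$. By symmetry there are two components around every vertex. If the entries of $w$ are distinct, both components around the lightest vertex are $w$-basins. By Remark \ref{r:orders} and Theorem \ref{t:obstruction}, $\D$ is not the initial complex of a homogeneous prime, for any monomial order and over any field.
\end{example}

So a positive answer to Question \ref{q:main} has to involve inhomogeneous primes.

\section{Question \ref{q:main} has a positive answer}

In this section all weights are positive integers, and we use the terminology above with any finite index set in place of $[n]$.

Let us first look at the cubic of \cite[Example 3.4]{Va2}. The monomials $s^3,s^2t,st^2,t^3$, with weights $2,1,1,2$, realize a path with three edges. Adding the two ends we get $s^2t,\ st^2,\ s^3+t^3$, whose relation is
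\[X_1X_2X_3-X_1^3-X_2^3.\]
Up to a sign and the names of the variables this is the cubic in question, and it realizes the boundary of a triangle. So, adding two generators has identified two vertices. This is a general fact.

Let $\G$ be a complex on $V$ and $\D$ a complex on $[n]$. A \emph{folding} of $\G$ onto $\D$ is a map $\phi:V\to[n]$, injective on each face of $\G$, such that $\D=\{\phi(\tau):\tau\in\G\}$. We call $\phi(v)$ the \emph{label} of $v$. Given weights on $[n]$, we always weight $V$ by $w_v=w_{\phi(v)}$.

\begin{proposition}\label{p:fold}
Let $\phi$ be a folding of $\G$ onto $\D$, and let $y=(y_v)_{v\in V}$ realize $(\G,w)$. Then the elements $x_i=\sum_{\phi(v)=i}y_v$ realize $(\D,w)$, and $\kk[y]$ is finite over $\kk[x]$. If the ideal of relations of $y$ is homogeneous, so is that of $x$.
\end{proposition}

\begin{proof}
We have an inclusion $R(x)\subseteq R(y)$ of positively graded $\kk$-algebras. The image of $x_iZ^{w_i}$ in $R(y)/\sqrt{ZR(y)}=\kk[\G]$ is $\sum_{\phi(v)=i}Y_v$. On the coordinate subspace given by a facet $E$ of $\G$, these sums restrict to the distinct coordinates $Y_v$, $v\in E$, for $i\in\phi(E)$, and to zero for $i\notin\phi(E)$.

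It follows that their only common zero on $\Spec\kk[\G]$ is the origin. By the graded Nakayama lemma $R(y)$ is finite over $R(x)$; setting $Z=1$, $\kk[y]$ is finite over $\kk[x]$. It also follows that the kernel of the map $S\to\kk[\G]$ given by these sums is
\[\bigcap_{E}\,(X_i:i\notin\phi(E))=I_\D.\]
By Remark \ref{r:integral}, $R(x)/\sqrt{ZR(x)}$ is the image of this map, so $x$ realizes $(\D,w)$. The last claim holds because the $x_i$ are linear forms in $y$.
\end{proof}

The complexes that we fold will come from toric ideals. Let $\G$ be pure on $V$, with facets of cardinality $D$. A \emph{convex model} of $(\G,w)$ is a family of vectors $a_v\in\Q^D$, $v\in V$, such that:
\begin{enumerate}
\item[(M1)] for each facet $E$, the $a_v$ with $v\in E$ form a basis, and the linear form $\ell_E$ with $\ell_E(a_v)=w_v$ for $v\in E$ satisfies $\ell_E(a_v)<w_v$ for $v\notin E$;
\item[(M2)] the cone spanned by all the $a_v$ is the union of the cones spanned by the facets.
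\end{enumerate}
The model is \emph{affine} if the $a_v$ lie on an affine hyperplane missing the origin. These properties are preserved if all the vectors are multiplied by the same positive integer. The next statement is a form of Sturmfels' theorem \cite[Theorem 8.3]{St}. We include a proof because our weights need not be generic.

\begin{proposition}\label{p:toric}
If $a_v\in\Z^D$ is a convex model of $(\G,w)$, then the Laurent monomials $y_v=t^{a_v}$ realize $(\G,w)$. If the model is affine, their ideal of relations $I$ is homogeneous.
\end{proposition}

\begin{proof}
Let $\tau\notin\G$. By (M2) there are a facet $E$ and integers $m>0$, $c_v\geq0$ with $m\sum_{v\in\tau}a_v=\sum_{v\in E}c_va_v$. Applying $\ell_E$ and using $\tau\not\subseteq E$, we get $\sum_{v\in E}c_vw_v<m\sum_{v\in\tau}w_v$. So $\prod_{v\in\tau}Y_v^m\in\init_w(I)$. This proves $I_\G\subseteq\sqrt{\init_w(I)}$.

Now fix a facet $E$. For a suitable $N$, the substitution $t^a\mapsto t^aZ^{-\ell_E(a)}$ maps $R(y)$ into $\kk[t^{\pm1}][Z^{1/N}]$, by (M1). Set $Z^{1/N}=0$. The resulting homomorphism kills $Z$ and the $y_vZ^{w_v}$ with $v\notin E$, and sends those with $v\in E$ to algebraically independent elements. Thus $\init_w(I)\subseteq(Y_v:v\notin E)$ for all $E$, that is, $\init_w(I)\subseteq I_\G$. The last claim is clear.
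\end{proof}

Given a convex model, call a ridge $G$ \emph{free} if some linear form vanishes at $a_v$ for $v\in G$ and is positive at all the other $a_v$. To \emph{stack} a new vertex $q$ on $G$ means to add the facet $G\cup\{q\}$ to $\G$. Keeping the model affine is what restricts the weight of $q$.

\begin{lemma}\label{l:stack}
Suppose given an affine convex model of $(\G,w)$ and a free ridge $G$. Stack on $G$ a vertex $q$ of weight $w_q>\min_{v\in G}w_v$. Then the model extends to an affine convex model of the new complex, in which the old free ridges other than $G$, and all the ridges containing $q$, are free.
\end{lemma}

\begin{proof}
Let $E=G\cup\{z\}$ be a facet of $\G$, and let $(e_v)_{v\in E}$ be the basis dual to $(a_v)_{v\in E}$. As $G$ is free, $e_z(a_v)>0$ for all old $v\notin G$. By the assumption on $w_q$, there are rational $\lambda_v>0$, $v\in G$, with $\sum\lambda_v=1$ and $\sum\lambda_vw_v<w_q$. For a small rational $\varepsilon>0$ put
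\[b=\sum_{v\in G}\lambda_va_v,\qquad a_q=(1+\varepsilon)b-\varepsilon a_z.\]
Then $a_q$ lies on the given affine hyperplane, and it forms a basis together with $(a_v)_{v\in G}$.

We check (M1). For an old facet $E'$ we have $\ell_{E'}(b)\leq\sum\lambda_vw_v<w_q$, so $\ell_{E'}(a_q)<w_q$ for small $\varepsilon$. For the new facet,
\[\ell_{G\cup\{q\}}=\ell_E-\frac{w_q-\ell_E(a_q)}{\varepsilon}\,e_z.\]
At an old $a_v$ with $v\notin G$, this is strictly smaller than $\ell_E(a_v)\leq w_v$.

We check the free ridges. The form defining an old free ridge $G'\neq G$ is positive at $b$, because $G\not\subseteq G'$; hence it is positive at $a_q$ for small $\varepsilon$. For $v\in G$, the form
\[g_v=e_v+\frac{(1+\varepsilon)\lambda_v}{\varepsilon}\,e_z\]
vanishes on the ridge $(G\setminus\{v\})\cup\{q\}$ and equals $1$ at $a_v$. For small $\varepsilon$ it is positive at all old vertices outside $G$. So this ridge is free.

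We check (M2). Let $C\subseteq C'$ be the cones spanned by the old vectors and by all the vectors, and let $c'\in C'$. The forms $g_v$, together with $-e_z/\varepsilon$, are the dual basis of the new facet, and the $g_v$ are nonnegative on $C'$. So, if $e_z(c')\leq0$, then $c'$ lies in the cone of the new facet; if $e_z(c')=0$, it lies in the cone of $G$. Suppose $e_z(c')>0$, and write $c'=c+\rho a_q$ with $c\in C$ and $\rho\geq0$. There is $\theta\in[0,1]$ with $e_z(\theta c+\rho a_q)=0$. Then $\theta c+\rho a_q$ lies in the cone of $G$, and adding $(1-\theta)c$ gives $c'\in C$.
\end{proof}

A free ridge can be used only once, while a ridge of $\D$ may lie in many facets. We will make room by adding two heavy cone points to $\D$. The next lemma removes them.

\begin{lemma}\label{l:cone}
Let $\kk$ be algebraically closed and $\D$ pure on $[n]$, with facets of cardinality $d\geq2$. Give a new vertex $u$ a weight $w_u>\max_iw_i$. If the cone over $\D$ with apex $u$ is realized by a homogeneous prime for these weights, then so is $(\D,w)$.
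\end{lemma}

\begin{proof}
Let $B'=\kk[x_1',\ldots,x_n',x_u']$ be the standard graded domain realizing the cone. Since $\dim\Proj B'=d\geq2$, Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jo} gives a linear form $h=x'_u-\sum c_ix'_i$ such that $B=B'/\sqrt{hB'}$ is a standard graded domain. Let $x_i\in B$ be the image of $x'_i$, for $i\in[n]$.

The element $H=hZ^{w_u}$ belongs to $R(x')$ and is congruent to $x'_uZ^{w_u}$ modulo $Z$. Therefore
\begin{equation}\label{e:cut}
R(x')/\sqrt{(H,Z)}=\kk[\D],
\end{equation}
a ring of dimension $d$. Each component of $R(x')/(H)$ has dimension $d+1$, so no minimal prime of $(H)$ contains $Z$. Since $R(x')[Z^{-1}]=B'[Z,Z^{-1}]$, it follows that $\sqrt{(H)}$ is the kernel of $R(x')\to B[Z,Z^{-1}]$. The image of this map is $R(x)$, because $x'_uZ^{w_u}$ goes to $\sum c_i(x_iZ^{w_i})Z^{w_u-w_i}$. Now \eqref{e:cut} says that $x$ realizes $(\D,w)$.
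\end{proof}

We can now show that Theorem \ref{t:obstruction} gives the only obstruction.

\begin{theorem}\label{t:main}
Let $\kk$ be any field, $\D$ a simplicial complex on $[n]$ and $w\in\Z_{>0}^n$. There is a homogeneous prime $\pp\subseteq S$ with $\sqrt{\init_w(\pp)}=I_\D$ if and only if $\D$ is pure and has exactly one $w$-basin.
\end{theorem}

\begin{proof}
Only sufficiency remains, and by Remark \ref{r:integral} we may assume $\kk=\overline\kk$. Let $d$ be the cardinality of the facets. If $d=1$, each vertex gives a basin, so $\D$ is a point and $\pp=I_\D$ works. Let $d\geq2$. By Lemma \ref{l:arrows} we can list the facets as $F_1,\ldots,F_s$ so that for each $k>1$ there is $i<k$ with $F_i\to F_k$. Take two new labels $u,u'$ with $w_{u'}>w_u>\max_jw_j$. Let $\D_k$ be the complex with facets $F_i\cup\{u,u'\}$, $i\leq k$.

By induction on $k$, we construct a complex $\G_k$ with a folding onto $\D_k$ and an affine convex model in $\Q^{d+2}$, such that:
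\begin{quote}
for each $i\leq k$, some free ridge has label set $F_i\cup\{u\}$ or $F_i\cup\{u'\}$.
\end{quote}
For $\G_1$ take a simplex, modelled by the standard basis; all its ridges are free. Suppose that $\G_{k-1}$ is given and that $F_i\to F_k$ with $i<k$. Say that a ridge labelled $F_i\cup\{u\}$ is free; in the other case exchange the roles of $u$ and $u'$. We apply Lemma \ref{l:stack} twice.
\begin{enumerate}
\item Stack on this ridge a vertex labelled $u'$. This is allowed, as $u'$ is heavier than the vertices of $F_i$. The new facet has a free ridge labelled $F_i\cup\{u'\}$, and another labelled $(F_i\cap F_k)\cup\{u,u'\}$.
\item Stack on the latter ridge a vertex labelled by the element of $F_k\setminus F_i$. This is allowed precisely because $F_i\to F_k$. The new facet has a free ridge labelled $F_k\cup\{u\}$.
\end{enumerate}
The ridge labelled $F_i\cup\{u'\}$, and the ridges attached to the indices $j\neq i$, $j<k$, have not been used, so they remain free. This gives $\G_k$.

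By Propositions \ref{p:toric} and \ref{p:fold}, a homogeneous prime realizes $(\D_s,w)$. Applying Lemma \ref{l:cone} first to $u'$ and then to $u$, we get one realizing $(\D,w)$.
\end{proof}

A light cone point merges all the basins, and this answers Question \ref{q:main}:

\begin{theorem}\label{t:KSconverse}
Let $\kk$ be any field, $\D$ a pure strongly connected complex on $[n]$ and $w\in\Z^n_{>0}$. Then there is a prime $\pp\subseteq S$ such that $\sqrt{\init_<(\pp)}=I_\D$ for every monomial order $<$ refining $w$. In particular, one prime works for all degree-compatible orders.
\end{theorem}

\begin{proof}
Let $\D^+$ be the cone over $\D$ with apex $0$, and $w^+=(1,w_1+1,\ldots,w_n+1)$. Every facet $F$ of $\D^+$ has $\mu(F)=\{0\}$, and there is one component around $0$. So there is exactly one basin, and Theorem \ref{t:main} gives a homogeneous prime $\pp^+\subseteq S[X_0]$ realizing $(\D^+,w^+)$. As $0$ is a vertex, $X_0\notin\pp^+$, so setting $X_0=1$ we get a prime $\pp\subseteq S$.

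Every element of $\pp$ is $f|_{X_0=1}$ for a homogeneous $f\in\pp^+$, and for such $f$ we have $\init_w(f|_{X_0=1})=\init_{w^+}(f)|_{X_0=1}$. Hence $\init_w(\pp)=\init_{w^+}(\pp^+)|_{X_0=1}$, which lies between $I_\D$ and a power of $I_\D$. We conclude by Remark \ref{r:orders}.
\end{proof}

In terms of monomial orders, the homogeneous answer is as follows.

\begin{corollary}\label{c:order}
Let $\D$ be a pure complex with vertex set $[n]$. Over any field, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\D$ is the initial complex of a homogeneous prime for some monomial order with $X_1<\cdots<X_n$;
\item[{\rm(ii)}] the link of $1$ is strongly connected and, for each $i>1$, every component around $i$ has a facet containing a vertex smaller than $i$.
\end{enumerate}
In particular, every Cohen--Macaulay complex of positive dimension, and every triangulation of a compact connected manifold, is an initial complex of a homogeneous prime.
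\end{corollary}

\begin{proof}
If $w_1<\cdots<w_n$, a $w$-basin is a component around a vertex $i$ which involves no vertex smaller than $i$. All components around $1$ are of this kind, so (ii) says that there is exactly one basin. Now use Theorem \ref{t:main} and Remark \ref{r:orders}. The complexes in the last sentence are pure and connected, and their vertex links are Cohen--Macaulay, hence strongly connected. So (ii) holds for any numbering in which each vertex after the first is joined by an edge to an earlier one.
\end{proof}

\begin{remark}
Whether some numbering satisfies (ii) can be decided in polynomial time from the list of facets. Try each vertex with strongly connected link as the first one, and keep appending any vertex such that all components around it involve a vertex already listed. This requirement only gets weaker as the list grows, so no backtracking is needed.
\end{remark}

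Without homogeneity we do not need affine models, so we may subdivide instead of stacking. This gives control over the ring $S/\pp$.

\begin{theorem}\label{t:any}
Let $\kk$ be infinite, and let $B$ be a domain of dimension $d\geq2$ generated by $m$ elements as a $\kk$-algebra. Let $n>m+d$, let $\D$ be a pure strongly connected complex on $[n]$ with facets of cardinality $d$, and let $w\in\Z_{>0}^n$. Then $(\D,w)$ is realized by a prime $\pp$ with $S/\pp\cong B$.
\end{theorem}

\begin{proof}
\emph{Step 1: convex models survive stellar subdivisions.} Take a convex model of $(\G,w)$ and a face $\tau$ with $|\tau|\geq2$. Subdividing $\tau$ by a new vertex $q$ replaces each facet $E\supseteq\tau$ by the facets $(E\setminus\{v\})\cup\{q\}$, $v\in\tau$. Put $a_q=\sum_{v\in\tau}a_v$, with the provisional weight $\sum_{v\in\tau}w_v-\varepsilon$ for a small rational $\varepsilon>0$. Then (M2) is clear. The form attached to $(E\setminus\{v\})\cup\{q\}$ is $\ell_E-\varepsilon e_v$, where $(e_v)$ is the dual basis of $E$. For a facet $E'\not\supseteq\tau$ we have $\ell_{E'}(a_q)<\sum_{v\in\tau}w_v$. So (M1) holds for small $\varepsilon$. Rescaling $a_q$ together with its weight, we can give $q$ any positive weight.

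\emph{Step 2: a subdivided simplex folds onto $\D$.} Start from a simplex labelled by a facet of $\D$, modelled by the standard basis of $\Q^d$. Suppose that the current complex has a facet $E=\{v_1,\ldots,v_d\}$ labelled $F$, and let $F'$ be adjacent to $F$. Number the vertices so that the label of $v_1$ is not in $F'$. Subdivide $E$ by a vertex $v_d'$. Then, for $j=d,\ldots,2$ in this order, subdivide the edge $\{v_j,v_j'\}$ by a vertex $v'_{j-1}$.

Let $\rho_j$ stand for any set consisting of one element from each pair $\{v_l,v'_l\}$ with $l>j$. By descending induction on $j$, just after the creation of $v'_j$ the facets replacing $E$ are
\[(\{v_1,\ldots,v_j,v'_j\}\setminus\{v_i\})\cup\rho_j\quad(i<j),\qquad \{v_1,\ldots,v_{k-1},v'_k\}\cup\rho_k\quad(k\geq j).\]
Indeed, the next subdivision affects exactly the facets in the first list. So in the end $E$ is replaced by all the other sets consisting of one element from each of the $d$ pairs. Give $v'_j$ the label of $v_j$ for $j\geq2$, and give $v'_1$ the label in $F'\setminus F$. Each new facet is labelled $F$ or $F'$, and both occur since $d\geq2$.

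As $\D$ is strongly connected, repeating this we get a complex $\G$ with a folding $\phi$ onto $\D$. By Step 1 it has a convex model in $\Q^d_{\geq0}$ containing the standard basis.

\emph{Step 3: passing to $B$.} Write $B=\kk[b_1,\ldots,b_m]$ and choose a Noether normalization $\kk[t_1,\ldots,t_d]\subseteq B$. Fix monic equations for the $b_j$ over $\kk[t]$, and let $\delta$ bound the degrees of their coefficients. Multiply the model by an integer $M>\delta\max_iw_i$ which clears its denominators. By Proposition \ref{p:toric}, the monomials $y_v=t^{a_v}\in B$ realize $(\G,w)$. Among them are $t_1^M,\ldots,t_d^M$, so $B$ is finite over $\kk[y]$.

By the choice of $M$, we have $(t^\alpha Z)^M\in ZR(y)$ whenever $|\alpha|\leq\delta$. Multiplying each monic equation by the power of $Z$ given by its degree, we deduce that
\[R'=R(y)[\,t^\alpha Z,\ b_jZ:\ |\alpha|\leq\delta,\ j\in[m]\,]\]
is integral over $R(y)$, and that the added generators lie in $\sqrt{ZR'}$.

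Let $c=(c_{ij})\in\kk^{n\times m}$. Enlarge the family $y$ by the elements $c_{ij}b_j$, where the new index $(i,j)$ has label $i$ and is not a vertex of $\G$. The graded domain of the enlarged family lies between $R(y)$ and $R'$, so by Remark \ref{r:integral} this family still realizes $(\G,w)$. By Proposition \ref{p:fold}, the elements
\[x_i=\sum_{\phi(v)=i}t^{a_v}+\sum_{j=1}^mc_{ij}b_j\qquad(i\in[n])\]
realize $(\D,w)$, and $B$ is finite over $\kk[x]$.

It remains to choose $c$ with $\kk[x]=B$, which is the usual general projection argument. Let $W=\Spec(B\otimes_\kk\overline\kk)\subseteq\mathbb A^m$. For two distinct closed points of $W$, having the same image under $x$ imposes $n$ independent affine linear conditions on $c$. So does the vanishing of the differential of $x$ on a given nonzero Zariski tangent vector. Pairs of points vary in dimension $2d\leq m+d<n$, and tangent vectors in dimension at most $m+d<n$. As $\kk$ is infinite, for some $c\in\kk^{n\times m}$ the finite map $x:W\to\mathbb A^n$ is injective on closed points and on tangent spaces. It is then a closed immersion, so $\kk[x]=B$.
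\end{proof}

For instance, over an infinite field the complex of Example \ref{ex:nine}, which no projective variety realizes, is the initial complex of a copy of $\mathbb A^3$ in $\mathbb A^9$.

We end with two problems that our method does not reach. Theorem \ref{t:KSconverse} does not extend to the lexicographic order. There, by elimination and Theorem \ref{t:KS}, the restriction of $\D$ to the $j$ smallest variables must be pure and strongly connected for every $j$.

\begin{problem}
Characterize the lexicographic initial complexes of prime ideals.
\end{problem}

Also, folding tends to destroy normality. In Theorem \ref{t:any} the damage is confined to infinity, but a projective variety leaves no such room.

\begin{problem}
Which of the complexes in Corollary \ref{c:order} are initial complexes of a homogeneous prime $\pp$ such that $S/\pp$ is normal?
\end{problem}

\end{document}
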